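# Equality and stability in the Stanley–Yan inequality via kernels of Lorentzian Hessians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kernel of every mixed Hessian of a Lorentzian polynomial along nonnegative vectors. This gives the equality cases of the Stanley–Yan matroid inequality with any number of constraints. It also decides the degree-one Hodge–Riemann relations of a matroid on every face of the nonnegative orthant. Without constraints, we strengthen the Stanley–Yan inequality by an explicit error term and show that deciding equality is coNP-complete.

## 1. Introduction

Let $E$ be a finite set. We identify $e\in E$ with a standard basis vector of $\mathbb R^E$. We write $D_u$ for the derivative in direction $u$, $\mathbf 1_X$ for an indicator vector, and $z(X)=\sum_{e\in X}z_e$. For a tuple or set $A$ of elements, $\partial_A$ is the product of the corresponding partial derivatives. The basis generating polynomial of a matroid $M$ is $f_M$. Parallel classes do not contain loops.

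### 1.1. Previous results

**The Stanley–Yan inequality.** Let $M$ have rank $r$ and ground set $E=R\sqcup T\sqcup S_1\sqcup\dots\sqcup S_k$. Fix positive integers $a,b,c_1,\dots,c_k$ with sum $r$. Let $B_i$ count the bases with $i$ elements in $R$ and $c_l$ elements in each $S_l$, and put $P_i=i!\,(a+b-i)!\,B_i$. Then
$$P_a^2\ge P_{a-1}P_{a+1}.\tag{SY}$$
Stanley [St] proved this for regular matroids, and Yan [Y] proved it for all matroids.

The best results on equality are due to Chan and Pak [CP]. For $k=0$ they characterize equality by a condition on rank-two contractions, which puts the decision problem in coNP. For $k\ge1$ they show that the problem is not in the polynomial hierarchy unless that hierarchy collapses. They note that this does not exclude a geometric description for $k\ge1$.

**Alexandrov–Fenchel equality cases.** These are known for mixed discriminants (Panov [Pa]), polytopes (Shenfeld and van Handel [SvH]) and arbitrary convex bodies (Xiong and Zou [XZ]). Hu [Hu] describes the relevant kernels for supercritical collections of nef classes on projective varieties and on Lefschetz modules. Yan [Y, §2.5] proposed the problem for arbitrary Lorentzian polynomials. The convex theory does not cover it, since $f_M$ is a volume polynomial of convex bodies only when $M$ is regular [BH, Remark 4.3].

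**Hodge–Riemann relations.** Let $r\ge2$ and $w\ge0$. The matroid $M$ satisfies $\mathrm{HRR}_1$ at $w$ if
$$D_zD_w^{r-1}f_M=0\ \text{ and }\ D_zf_M\ne0\quad\Longrightarrow\quad D_z^2D_w^{r-2}f_M<0 .$$
Murai, Nagaoka and Yazawa [MNY] proved this for $w>0$. Yan [Y, §4.5] proved that it holds in the relative interior of the facet $w_e=0$ exactly when $e$ is not a coloop.

### 1.2. New results

Let $f\neq0$ be Lorentzian of degree $m+2$, and let $v=(v_1,\dots,v_m)$ be nonnegative vectors. Put
$$Q_v(x,y)=D_xD_yD_{v_1}\cdots D_{v_m}f .$$
If $Q_v(y,y)>0$, then $Q_v(x,y)^2\ge Q_v(x,x)Q_v(y,y)$, with equality exactly when $x-sy\in\ker Q_v$ for some $s$ (Lemma 1). So the equality problem is to find $\ker Q_v$.

Write $U_i=\operatorname{supp}v_i$ and $U_I=\bigcup_{i\in I}U_i$, and set
$$\rho(X)=\max\{\alpha(X):\alpha\in\operatorname{supp}f\},\qquad \sigma(I)=\rho(U_I)-|I| .$$
If some $\sigma(I)<0$, then $Q_v=0$. Suppose $\sigma(I)=0$ for a nonempty $I$. By Lemma 2, we may drop the vectors indexed by $I$ and replace $f$ by $D_{\mathbf 1_{U_I}}^{|I|}f$, which only rescales $Q_v$. Repeating this, we may assume
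$$\sigma(I)\ge1\quad\text{for all nonempty }I\subseteq[m].\tag{1}$$

Following [Pa, SvH], call $I$ *critical* if $\sigma(I)=1$. The maximal critical sets $I_1,\dots,I_t$ are pairwise disjoint (Section 3). Put
$$F_j=U_{I_j},\qquad f_j=D_{\mathbf 1_{F_j}}^{|I_j|+1}f .$$

**Theorem A.** *Assume (1). Then $z\in\ker Q_v$ if and only if there are functions $\varphi_j:\prod_{i\in I_j}U_i\to\mathbb R$ such that*
$$D_z\partial_Af=\sum_{j=1}^t\varphi_j(A_{I_j})\,\partial_{A_{[m]\setminus I_j}}f_j\quad\text{for all }A\in U_1\times\dots\times U_m,\tag{2}$$
$$\sum_{(e_i)_{i\in I_j}}\varphi_j\big((e_i)\big)\prod_{i\in I_j}(v_i)_{e_i}=0\quad\text{for }j=1,\dots,t.\tag{3}$$
*Here $A_I$ denotes the subtuple indexed by $I$. The $\varphi_j$ are unique. For fixed $f$, the rank of $Q_v$ depends only on the supports $U_i$.*

Thus the weights enter only through the $t$ scalar equations (3). Without critical sets, $\ker Q_v$ is the intersection of the kernels of the quadratics $\partial_Af$.

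We now turn to (SY). If $P_a=0$, equality holds. If $P_a>0=P_{a-1}P_{a+1}$, it fails. So assume $P_{a-1},P_a,P_{a+1}>0$.

For $J\subseteq[k]$ write $S_J=\bigcup_{l\in J}S_l$ and $c_J=\sum_{l\in J}c_l$. If $\operatorname{rk}S_J=c_J$, then contracting $S_J$ and dropping its constraints divides all $B_i$ by the same positive integer. We may therefore assume $\operatorname{rk}S_J\ge c_J+1$ for every nonempty $J$. Call an instance satisfying these assumptions *reduced*.

Call $J$ critical if $\operatorname{rk}S_J=c_J+1$. Let $J_1,\dots,J_t$ be the maximal critical sets, and put $F_j=S_{J_j}$. Let $\mathcal A_j$ consist of the independent subsets of $F_j$ with $c_l$ elements in $S_l$ for each $l\in J_j$. An independent set is *admissible* if it has $a-1$ elements in $R$, $b-1$ in $T$, and $c_l$ in each $S_l$.

**Theorem B.** *For a reduced instance, equality holds in (SY) if and only if there are $s>0$ and functions $\varphi_j:\mathcal A_j\to\mathbb R$, each with total sum zero, such that*
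$$|X\cap R|-s\,|X\cap T|=\sum_{j:\ X\cap F_j\ne\emptyset}\varphi_j(A\cap F_j)\tag{4}$$
*for every admissible $A$ and every parallel class $X$ of $M/A$.*

The case $k=0$ is the theorem of Chan and Pak. If $t=0$, the right side of (4) vanishes, and strict inequality is certified by at most two pairs $(A,X)$. Hence, when ranks are computable in polynomial time, equality for reduced instances without critical sets is in coNP for every $k$. Critical sets introduce sums that can be exponentially long, which is consistent with the hardness theorem of [CP].

The $\varphi_j$ cannot be omitted. Take $f_M=(s_1+r_1)(s_2+t_2)(r_0+t_0)$, where the letters indicate membership in $S_1,R,T$, and let $a=b=c_1=1$. Then $P_0=P_1=P_2$, and $\varphi_1(\{s_1\})=-1$, $\varphi_1(\{s_2\})=1$.

Next let $k=0$ and $P_a>0$, and define the deficit
$$\varepsilon_a(M)=1-P_{a-1}P_{a+1}/P_a^2 .$$
Inequality (SY) says that $\varepsilon_a(M)\ge0$. Choose a uniformly random basis with $a$ elements in $R$. Delete from it a uniformly random element of $R$ and a uniformly random element of $T$, and call the result $A$.

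**Theorem C.** *For every matroid,*
$$\frac{\mathbb E\,\varepsilon_1(M/A)}{(a+\frac12)(b+\frac12)}\ \le\ \varepsilon_a(M)\ \le\ 2\,\mathbb E\,\varepsilon_1(M/A).$$

So the rank-two minors determine the deficit up to a factor $O(r^2)$, whatever the size of $E$. We prove this for all Lorentzian polynomials.

**Theorem D.** *Let $M$ have rank $r\ge2$, and let $w\ge0$ have support $T$.*

1. *$\mathrm{HRR}_1$ holds at $w$ if and only if $T$ spans $M$ and the vectors $\mathbf 1_{E\setminus H}$, over the hyperplanes $H$ with $\operatorname{rk}(H\cap T)\ge r-2$, span a real vector space whose dimension is the number of parallel classes.*
2. *It holds whenever $T$ spans $M$ and misses at most two parallel classes. It can fail when a spanning $T$ misses three elements.*

**Theorem E.** *For matroids given by a matrix over $\mathbb F_p$, with the prime $p$ part of the input:*

1. *Deciding equality in (SY) with $k=0$ is coNP-complete, even for $a=1$.*
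2. *Deciding $\mathrm{HRR}_1$ at a given $0/1$ vector is NP-complete.*

## 2. Preliminaries

We use the following facts from [BH].

- The polynomial $f_M$ is Lorentzian.
- Derivatives of a Lorentzian polynomial in nonnegative directions are Lorentzian or zero.
- A Lorentzian quadratic has at most one positive eigenvalue.
- The support of a Lorentzian polynomial is M-convex. Equivalently, it is the set of integer bases of a polymatroid, whose submodular rank function is $\rho$.

By the last fact, Rado's theorem for polymatroids [Mc] reads as follows. For nonnegative $u_1,\dots,u_n$,
$$D_{u_1}\cdots D_{u_n}f\ne0\iff \rho\Big(\bigcup_{i\in I}\operatorname{supp}u_i\Big)\ge|I|\ \text{ for all }I\subseteq[n].\tag{Rado}$$

For a symmetric form $Q$, let $Qz$ denote the linear form $Q(z,\cdot)$. The next lemma is standard.

**Lemma 1.** *Let $Q$ have at most one positive eigenvalue. Suppose $Q(y,y)\ge0$, $Qy\ne0$ and $Q(z,y)=0$. Then $Q(z,z)\le0$. If $Q(z,z)=0$, then $Qz\in\mathbb R\,Qy$, and moreover $Qz=0$ when $Q(y,y)>0$.*

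*Proof.* Suppose $Q(z,z)>0$. Then $Q$ is negative semidefinite on $z^\perp$, which contains $y$. Hence $Q(y,y)=0$, and by Cauchy–Schwarz $y$ is orthogonal to $z^\perp$. It is also orthogonal to $z$, so $Qy=0$, a contradiction.

Thus $Q$ is negative semidefinite on the hyperplane $y^\perp$. If $Q(z,z)=0$, then $Qz$ vanishes on $y^\perp$, so $Qz=c\,Qy$. Evaluating at $y$ gives $c\,Q(y,y)=0$. ∎

The following lemma replaces the projection formula for mixed volumes.

**Lemma 2.** *Let $F\subseteq E$ and $n=\rho(F)$, with $1\le n<\deg f$. For all $u_1,\dots,u_n\in\mathbb R^F$, the polynomial $D_{u_1}\cdots D_{u_n}f$ is a scalar multiple of $D_{\mathbf 1_F}^nf$.*

*Proof.* By multilinearity, assume each $u_i$ is nonnegative with support $F$. We replace the $u_i$ by $y=\mathbf 1_F$ one at a time. Let $g$ be the derivative of $f$ along $n-1$ such vectors, and let $u$ be another one. It suffices to show $D_ug\in\mathbb R\,D_yg$.

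By (Rado), $D_yg\ne0$, and all second derivatives of $g$ in directions from $\mathbb R^F$ vanish. Let $H$ be the Hessian of $g$ at a point $x>0$. It is a positive multiple of the Hessian of $D_x^{\deg g-2}g$, so it has at most one positive eigenvalue. Also $H(y,y)=H(u,y)=H(u,u)=0$ and $Hy\ne0$.

Lemma 1 gives $\nabla D_ug(x)=c(x)\nabla D_yg(x)$. Euler's identity then gives $D_ug(x)=c(x)D_yg(x)$. So $D_ug/D_yg$ has zero gradient on the positive orthant and is constant. ∎

## 3. Proof of Theorem A

We vary the weights while keeping the supports fixed. Steps 1 and 2 parallel the replacement lemma for mixed volumes in [XZ, Lemma 3.3], which also uses the positive pairing between two maximal critical sets.

If two critical sets $I,I'$ meet, then submodularity gives
$$\sigma(I\cup I')\le\sigma(I)+\sigma(I')-\sigma(I\cap I')\le1 .$$
So $I\cup I'$ is critical, and the *blocks* $I_1,\dots,I_t$ are disjoint. Call an index *free* if it lies in no block.

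Let $\mathcal C$ be the set of tuples $u=(u_1,\dots,u_m)$ with $u_i\ge0$ and $\operatorname{supp}u_i=U_i$. It is open in $\prod_i\mathbb R^{U_i}$. Put $y_j=\mathbf 1_{F_j}$. For $u\in\mathcal C$ and $e$ with $\partial_ef\ne0$, (1) and (Rado) give:

- **(i)** $Q_ue\ne0$. In particular, $Q_uy_j\neq0$.
- **(ii)** $Q_u(u_i,e)>0$ if $i$ is free.
- **(iii)** $Q_u(y_j,y_j)=0$, and $Q_u(y_j,y_l)>0$ for $j\ne l$.

Indeed, (1) verifies Rado's condition for every subfamily containing at most one of the added vectors. A subfamily indexed by $I$ together with both added vectors has support containing $U_{I\cup\{i\}}$ in (ii), or $U_{I\cup I_j\cup I_l}$ in (iii). These index sets are not critical, so the rank is at least $|I|+2$. Finally, $Q_u(y_j,y_j)$ involves $|I_j|+2>\rho(F_j)$ derivatives in $\mathbb R^{F_j}$.

Define the linear form
$$\lambda_j(u)=\Big(\prod_{i\notin I_j}D_{u_i}\Big)f_j ,$$
which does not depend on $u_{I_j}$. By Lemma 2,
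$$Q_ue\in\mathbb R\,\lambda_j(u)\quad(e\in F_j),\qquad Q_uy_j=\ell_j(u_{I_j})\,\lambda_j(u),\tag{5}$$
where $\ell_j$ is a scalar function. By (i), both $\ell_j$ and $\lambda_j$ are nonzero on $\mathcal C$.

**Step 1: changing one vector.** *Let $u,u'\in\mathcal C$ differ only in position $i$, and let $z\in\ker Q_u$. If $i$ is free, then $z\in\ker Q_{u'}$. If $i\in I_j$, then $z-cy_j\in\ker Q_{u'}$ for a unique $c$.*

For $e\in U_i$, let $Q^e$ be the form obtained from $Q_u$ by replacing $u_i$ with $e$. We may ignore those $e$ with $\partial_ef=0$, since then $Q^e=0$. For the others, symmetry of derivatives gives
$$Q^eu_i=Q_ue\ne0,\qquad Q^e(z,u_i)=Q_u(z,e)=0 .$$
Lemma 1 gives $Q^e(z,z)\le0$. Since
$$\sum_{e}(u_i)_e\,Q^e(z,z)=Q_u(z,z)=0,$$
every term vanishes. By Lemma 1 again, $Q^ez\in\mathbb R\,Q_ue$.

If $i$ is free, then $Q^e(u_i,u_i)>0$ by (ii), so $Q^ez=0$ and hence $Q_{u'}z=0$. If $i\in I_j$, then (5) gives
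$$Q_{u'}z\in\mathbb R\,\lambda_j(u)=\mathbb R\,\lambda_j(u')=\mathbb R\,Q_{u'}y_j .$$
This proves Step 1.

The resulting map $\ker Q_u\to\ker Q_{u'}$ is linear. It is injective because $y_j\notin\ker Q_u$. By symmetry the two kernels have the same dimension, so the rank is constant on $\mathcal C$.

**Step 2: changing all vectors.** Fix $z\in\ker Q_v$ and $u\in\mathcal C$. For $J\subseteq[t]$, let $u^J$ agree with $u$ on the blocks indexed by $J$ and with $v$ elsewhere. Repeating Step 1 inside $I_j$ gives a unique scalar $\gamma_j$ with $z-\gamma_jy_j\in\ker Q_{u^{\{j\}}}$. It depends only on $u_{I_j}$. We claim that
$$z_J:=z-\sum_{j\in J}\gamma_jy_j\in\ker Q_{u^J}.$$

This holds for $|J|\le1$. Otherwise take distinct $j,l\in J$. Apply the induction hypothesis to $J\setminus\{j\}$, and then Step 1 inside $I_j$. This gives $z_J+\alpha y_j\in\ker Q_{u^J}$ for some $\alpha$. Likewise $z_J+\beta y_l\in\ker Q_{u^J}$ for some $\beta$. Pairing their difference with $y_j$ and using (iii) gives $\beta=0$, which proves the claim.

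Changing the free vectors preserves the kernel, so $z_{[t]}\in\ker Q_u$. With $\varphi_j=\gamma_j\ell_j$, equation (5) now gives
$$Q_uz=\sum_j\varphi_j(u_{I_j})\,\lambda_j(u)\qquad(u\in\mathcal C).\tag{6}$$

**Step 3: multilinearity.** By the definition of $\gamma_j$,
$$Q_{u^{\{j\}}}z=\varphi_j(u_{I_j})\,\lambda_j(v).\tag{7}$$
Since $\lambda_j(v)\ne0$, the function $\varphi_j$ extends to a multilinear form, and $\varphi_j(v_{I_j})=0$. This is (3). Both sides of (6) are now multilinear in $u$ and agree on an open set, so they agree everywhere. Evaluating them on tuples of basis vectors gives (2).

Conversely, (2) extends multilinearly to (6). Taking $u=v$ and using (3) gives $Q_vz=0$. Equations (6) and (3) also imply (7), which determines $\varphi_j$. ∎

## 4. Proof of Theorem B

Apply Theorem A to $f_M$, with $v$ consisting of $a-1$ copies of $\mathbf 1_R$, $b-1$ copies of $\mathbf 1_T$, and $c_l$ copies of each $\mathbf 1_{S_l}$. Here $\rho=\operatorname{rk}$. Up to the common factor $\prod_l c_l!$,
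$$Q_v(\mathbf 1_R,\mathbf 1_R)=P_{a+1},\qquad Q_v(\mathbf 1_R,\mathbf 1_T)=P_a,\qquad Q_v(\mathbf 1_T,\mathbf 1_T)=P_{a-1}.$$
By Lemma 1, equality holds exactly when $z=\mathbf 1_R-s\mathbf 1_T\in\ker Q_v$ for some $s$. Necessarily $s=P_a/P_{a-1}>0$.

Since $P_{a\pm1}>0$, (Rado) gives $\sigma(I)\ge2$ whenever $I$ includes a copy of $\mathbf 1_R$ or $\mathbf 1_T$. So (1) holds, and the critical index sets are those consisting of all copies of $\mathbf 1_{S_l}$, $l\in J$, for a critical $J$. The two definitions of $F_j$ therefore agree. Also $f_j$ is a positive multiple of $f_{M/F_j}$, and we absorb this factor into $\varphi_j$.

By (7), the value of $\varphi_j$ on a tuple $A'$ depends linearly on $\partial_{A'}f_M$. So $\varphi_j$ comes from a function on $\mathcal A_j$, extended by zero to tuples that are dependent or have repetitions. For such functions, (3) says that the total sum is zero.

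It remains to translate (2) for such functions. If $A_{I_j}$ is independent in $M$ and $A_{[m]\setminus I_j}$ is independent in $M/F_j$, then $A$ is independent. So both sides of (2) vanish unless $A$ lists an admissible set.

Let $A$ be admissible, so that $M/A$ has rank two. For a parallel class $X$ of $M/A$, let $h_X$ be the sum of the variables of the nonloops outside $X$. There are at least two classes, so the $h_X$ are linearly independent. We have
$$D_z\partial_Af_M=D_zf_{M/A}=\sum_Xz(X)\,h_X.\tag{8}$$

Since $|A\cap F_j|=\operatorname{rk}F_j-1$, the set $F_j$ has rank at most one in $M/A$. If this rank is zero, then $F_j$ meets no class and $\partial_{A\setminus F_j}f_{M/F_j}=0$. If it is one, then $F_j$ meets exactly one class $X$ and $\partial_{A\setminus F_j}f_{M/F_j}=h_X$. Comparing coefficients of the $h_X$ turns (2) into (4). ∎

## 5. Proof of Theorem C

Fix $x,y\ge0$. For a quadratic $g$ that is Lorentzian or zero, put
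$$p=D_x^2g,\qquad \mu=D_xD_yg,\qquad q=D_y^2g,\qquad \Delta(g)=\mu-pq/\mu,$$
with $\Delta(g)=0$ if $\mu=0$. Since $\mu^2\ge pq$, we have $0\le\Delta(g)\le\mu$.

For a Lorentzian $h$ of degree $n\ge2$ with $h(x)>0$, put
$$\delta(h)=\frac{(D_yD_x^{n-1}h)^2}{D_x^nh}-D_y^2D_x^{n-2}h\ \ge0 ,$$
and put $\delta(0)=0$. By (Rado), each nonzero $\partial_eh$ is again positive at $x$. The next estimate is in the spirit of the local-to-global arguments in [ALOV].

**Lemma 3.** *If $n\ge3$, then $\sum_ex_e\,\delta(\partial_eh)\le\frac n{n-1}\,\delta(h)$.*

*Proof.* Discard the variables that do not occur in $h$. Let $Q(u,u')=D_uD_{u'}D_x^{n-2}h$, and choose $z=y-sx$ with $Q(z,x)=0$. Replacing $y$ by $z$ does not change $\delta$ for any polynomial. Put
$$\theta_e=\frac{Q(z,e)}{Q(x,e)},\qquad V=\sum_ex_e\theta_e^2\,Q(x,e).$$
Then $\delta(h)=-Q(z,z)$ and $\sum_ex_e\delta(\partial_eh)=V+\delta(h)$.

The vector $w=\sum_ex_e\theta_e\,e$ satisfies $Q(w,x)=0$ and $Q(w,z)=V$. Write $x^A=\prod_ix_{e_i}$ for a tuple $A=(e_i)$. Since $h$ has nonnegative coefficients,
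$$0\le\sum_{A\in E^n}x^A\,\partial_Ah\,\Big(\sum_{i=1}^n\theta_{e_i}\Big)^2=nV+n(n-1)\,Q(w,w).$$
The form $-Q$ is positive semidefinite on $x^\perp$, so Cauchy–Schwarz gives
$$V^2\le Q(z,z)\,Q(w,w)\le\delta(h)\,\frac V{n-1}.$$
Hence $V\le\delta(h)/(n-1)$. ∎

The quantity $\delta$ is not symmetric in $x$ and $y$. To contract in both directions, we transfer the estimate to $\Delta$, which is symmetric.

**Lemma 4.** *If $h$ is Lorentzian of degree $c+2$, or zero, then*
$$\sum_{A\in E^c}x^A\Delta(\partial_Ah)\le(c+\tfrac32)\,\Delta(D_x^ch).$$

*Proof.* Let $p,\mu,q,\Delta$ refer to $D_x^ch$, and let the subscript $A$ refer to $\partial_Ah$. Sums run over the $A$ with $x^A>0$ and $\partial_Ah\ne0$. Thus $p=\sum x^Ap_A$, and similarly for $\mu$ and $q$.

If $p=0$ or $\mu=0$, then $\Delta=\mu\ge\sum x^A\Delta_A$ and we are done. Otherwise rescale $h$ and $y$ so that $p=\mu=1$. Then $\Delta=1-q=\delta(h)$, and every $p_A$ is positive.

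Iterating Lemma 3 gives
$$X:=\sum x^A\delta_A\le\frac{c+2}2\,\Delta .$$
Since $\delta_A=\mu_A^2/p_A-q_A$, we also get
$$Y:=\sum x^A\frac{(p_A-\mu_A)^2}{p_A}=X+q-1\le\frac c2\,\Delta .$$

Now $\delta_A=\Delta_A\mu_A/p_A$, including when $\mu_A=0$. Therefore
$$\Delta_A-\delta_A=\frac{\Delta_A(p_A-\mu_A)}{p_A},\qquad \frac{\Delta_A^2}{p_A}\le\delta_A .$$
By Cauchy–Schwarz,
$$\sum x^A\Delta_A\le X+\sqrt{XY}\le\frac{c+2+\sqrt{c(c+2)}}2\,\Delta\le(c+\tfrac32)\,\Delta .\qquad∎$$

**Proposition 5.** *Let $f$ be Lorentzian of degree $a+b$, with $a,b\ge1$, and let $g=D_x^{a-1}D_y^{b-1}f$. Then*
$$\tfrac12\Delta(g)\le\sum_{A'\in E^{a-1},\ A''\in E^{b-1}}x^{A'}y^{A''}\Delta(\partial_{A'}\partial_{A''}f)\le(a+\tfrac12)(b+\tfrac12)\,\Delta(g).$$

*Proof.* For the upper bound, apply Lemma 4 to $D_y^{b-1}f$. Then apply it to each $\partial_{A'}f$ with $x$ and $y$ exchanged.

For the lower bound, put $\eta=\mu-\sqrt{pq}$. Then $\eta\le\Delta\le2\eta$. By Cauchy–Schwarz, $\eta(g)$ is at most the weighted sum of the $\eta(\partial_{A'}\partial_{A''}f)$. ∎

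To obtain Theorem C, take $f=f_M$, $x=\mathbf 1_R$ and $y=\mathbf 1_T$, and divide by $\mu(g)=P_a$. We have $\Delta(g)=P_a\,\varepsilon_a(M)$. An admissible set $A$ receives weight proportional to $\mu(f_{M/A})$, the number of pairs in $R\times T$ completing it to a basis. This is the distribution in the theorem. ∎

**A loss of order $r$ is necessary.** Take a direct sum of $r$ parallel classes. Let $r-1$ of them have one element in each of $R$ and $T$, and let the last have $N+1$ elements in $R$ and $N$ in $T$. Then $P_i$ is proportional to $1+i/(rN)$. As $N\to\infty$,
$$\varepsilon_a(M)\sim\frac1{r^2N^2},\qquad \mathbb E\,\varepsilon_1(M/A)\sim\frac2r\cdot\frac1{4N^2}.$$
So the denominator in Theorem C cannot be replaced by anything smaller than $r/2$.

## 6. Proof of Theorem D

Call $z$ *balanced* on a matroid if it sums to zero on each parallel class. This property passes to contractions, since their classes are unions of the original classes.

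**Lemma 6.** *Suppose $T$ spans $M$ and misses at most two parallel classes. If $z$ is balanced on $M/A$ for every independent $(r-2)$-set $A\subseteq T$, then $z$ is balanced on $M$.*

*Proof.* Suppose not. Choose an independent $A\subseteq T$ that is maximal subject to $z$ being unbalanced on $M/A$. The simplification $N$ of $M/A$ has rank at least three. Summing over classes, regard $z$ as a nonzero function on the points of $N$.

Call a point a *$T$-point* if its class meets $T$. The $T$-points span $N$, and there are at most two other points. By maximality of $A$,
$$z(\ell\setminus q)=0\quad\text{for every $T$-point $q$ and every line $\ell\ni q$}.$$
Summing over the lines through $q$ shows that $z(q)=z(N)=:\kappa$ for every $T$-point $q$.

If $\kappa\ne0$, take three noncollinear $T$-points. Each side of their triangle must contain a point that is not a $T$-point. These three points are distinct, a contradiction.

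If $\kappa=0$, then $z$ vanishes on the $T$-points. Take a point $o$ with $z(o)\ne0$. At least two lines through $o$ contain $T$-points, and each of them contains a further point where $z\ne0$. Again three points are not $T$-points, a contradiction. ∎

By (8) and Lemma 6 with $T=E$, the equation $D_zf_M=0$ forces $z$ to be balanced, as shown in [MNY]. The converse holds because $f_M$ depends only on the sums of variables over classes.

We now prove the theorem. Let $Q=Q_{(w,\dots,w)}$.

Suppose $T$ does not span, so that $f_M(w)=0$. If $D_wf_M\ne0$, then $z=w$ violates $\mathrm{HRR}_1$. Otherwise $z=\mathbf 1_E$ does.

Suppose $T$ spans. Then $Q(w,w)>0$. By Lemma 1, $\mathrm{HRR}_1$ holds exactly when $\ker Q$ equals the space of balanced vectors. The codimension of that space is the number of parallel classes.

There is no critical set, so Theorem A and (8) give
$$\ker Q=\{z:\ z\text{ is balanced on }M/A\text{ for all independent $(r-2)$-sets }A\subseteq T\}.\tag{9}$$
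The coefficient of a nonloop $e$ in $D_zf_{M/A}$ is $z(E\setminus\operatorname{cl}(A\cup e))$. Hence $\ker Q$ is cut out by the equations $z(E\setminus H)=0$ for the hyperplanes with $\operatorname{rk}(H\cap T)\ge r-2$. This proves part 1. Lemma 6 and (9) prove the first claim of part 2.

For sharpness, take the Fano plane and let $T$ be the complement of a line $L$. The unbalanced vector $z=\mathbf 1_L-\mathbf 1_T$ is balanced on $M/q$ for each $q\in T$. So $\mathrm{HRR}_1$ fails. ∎

**Remark.** In [Y, §4.5] it is also asserted that $\mathrm{HRR}_1$ holds when the zero set of $w$ has rank at most $r-2$ and contains no coloop. That extension of the facet theorem is false. Add a coloop to the Fano example, put it in $T$, and extend $z$ by zero. Then $\operatorname{rk}L=2=r-2$, and $z$ still satisfies (9).

## 7. Proof of Theorem E

Membership in coNP for part 1 is proved in [CP]. Membership in NP for part 2 follows from Theorem D: a certificate lists one qualifying hyperplane per parallel class, with linearly independent vectors $\mathbf 1_{E\setminus H}$.

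For hardness we use the NP-complete problem of finding a directed Hamiltonian path from $\alpha$ to $\beta$ [GJ]. Encoding this problem by signed path lengths is a known device for group-labeled graphs (see [KKY]). Let the digraph have vertex set $V$ of size $n\ge2$. We may assume it is weakly connected and has no loops or repeated arcs.

**Construction.** Choose a prime $p$ with $2n<p<4n$. Work in $\mathbb F_p^V\oplus\Pi$, where $\Pi$ has basis $g,h,h'$, and let $L=\langle h,h'\rangle$. Call a projective point of $\Pi$ *affine* if it is not in $L$. Let $\mathcal D$ consist of the vectors
$$d_{uv}=v-u+g\quad\text{for each arc }uv,\qquad d_0=\alpha-\beta-(n-1)g+h .$$
The matroid $M$ has ground set $R\sqcup T$, defined as follows.

- $T$ is a copy of $\mathcal D$ together with one vector for each of the $p^2$ affine points.
- $R$ is another copy of $\mathcal D$ together with $p-1$ copies of each of the $p+1$ points of $L$.

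This has polynomial size and rank $n+2$, and $T$ spans it. Take $a=1$. Then $P_0,P_1,P_2>0$, and the admissible sets are the independent $n$-subsets $A\subseteq T$.

Let $z_0=\mathbf 1_R-\mathbf 1_T$. The two copies of $\mathcal D$ cancel in every class sum of $z_0$. So the class sums of $z_0$ on $M/A$ come from grouping the points of $\Pi$ modulo
$$K=\operatorname{span}(A)\cap\Pi .$$
Each line of $\Pi$ through an affine point contains $p-1$ other affine points and one point of $L$. Hence $z_0$ is balanced on $M/A$ whenever $K$ contains an affine point.

**Suppose there is no Hamiltonian path.** We show that $K$ contains an affine point for every admissible $A$. This is clear unless $A\subseteq\mathcal D$.

In that case, regard $d_0$ as an edge from $\beta$ to $\alpha$. Then $A$ has $n$ edges on $n$ vertices, so it contains an undirected cycle. The signed sum of the vectors around this cycle lies in $K$, and it is nonzero because $A$ is independent.

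If the cycle avoids $d_0$, the sum is a multiple of $g$ and so is affine. Otherwise, up to sign, it equals
$$h+(\lambda-n+1)\,g,$$
where $\lambda$ is the number of forward arcs minus the number of backward arcs on a path from $\alpha$ to $\beta$. We have $|\lambda|\le n-1$, and $\lambda=n-1$ would give a Hamiltonian path. So $0<|\lambda-n+1|<p$, and the sum is again affine.

Theorem B with $s=1$ now gives equality in (SY). Since $z_0$ is unbalanced on $M$, (9) shows that $\mathrm{HRR}_1$ fails at $\mathbf 1_T$.

**Suppose there is a Hamiltonian path.** Let $A_0\subseteq T$ consist of its arcs and $d_0$. The arc vectors are independent modulo $\Pi$, and the sum of all vectors in $A_0$ is $h$. So $A_0$ is admissible and $K=\langle h\rangle$.

In $M/A_0$, the class of $h'$ has $z_0$-sum $p(p-1)>0$, and the class of $g$ has $z_0$-sum $-p<0$. Equation (4) would require both $s>1$ and $s<1$. So (SY) is strict, which proves part 1.

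It remains to show that $\mathrm{HRR}_1$ holds at $\mathbf 1_T$ in this case. Let $z$ lie in the kernel (9), and regard it as a function on the points of $M$. For an affine point $q$, every parallel class of $M/q$ meets $T$. Lemma 6 applied to $M/q$ gives
$$z(\ell\setminus q)=0\quad\text{for every line }\ell\ni q .\tag{10}$$

Suppose $z(d)\ne0$ at a point $d$ outside $\Pi$. By (10), each of the $p^2$ distinct lines joining $d$ to an affine point contains another point of $\mathcal D$. All these points are proportional to $d$ modulo $\Pi$. But at most three vectors of $\mathcal D$ are proportional modulo $\Pi$, namely two opposite arcs and $d_0$. This is a contradiction, so $z$ is supported on $\Pi$.

Let $\kappa$ be the total sum of $z$. By (10), $z$ equals $\kappa$ at each affine point and $-(p-1)\kappa$ at each point of $L$. Thus $z=-\kappa z_0$ on points. Since $z$ is balanced on $M/A_0$ and $z_0$ is not, $\kappa=0$. So $z$ is balanced on $M$, and $\mathrm{HRR}_1$ holds. ∎

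## 8. What remains open

Theorem E lets the prime grow with the input, and we do not settle either problem for binary matroids. In Theorem C, the optimal denominator lies between $r/2$ and $(a+\frac12)(b+\frac12)$. These bounds have the same order when $\min(a,b)$ is bounded, but not in general.
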